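\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\VS}{\mathsf{VS}}
\newcommand{\VB}{\mathsf{VB}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
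\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\IHom}{\underline{Hom}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\epsilon}{\varepsilon}

\title{Duals of Higher Vector Bundles of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $n\ge 0$, a $\VB$ $n$-groupoid over any Lie $n$-groupoid has an $n$-dual, which is again a $\VB$ $n$-groupoid, and that this duality is reflexive up to smooth homotopy. Such a duality was available over a point, by work of Ronchi and Zhu, and for $n\le 2$, by work of Pradines and of Ronchi. For an arbitrary higher vector bundle, the fiberwise $n$-dual is a vector bundle exactly when one differential of the normalized complex has locally constant rank. We solve the equations for the $n$-dual of a simplicial vector space in closed form for all $n$, and deduce the ranks of $n$-duals over any base. As an application, every Lie $n$-groupoid has a canonical $n$-shifted symplectic cotangent $n$-groupoid, and Morita equivalences lift to symplectic Morita equivalences of cotangents.
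\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this article is the $n$-dual of a vector bundle over a higher Lie groupoid. We construct it for all $n$, and obtain from it the cotangent bundle of an arbitrary Lie $n$-groupoid.

The cotangent bundle of a Lie groupoid is a symplectic groupoid \cite{CDW87}, and it is an instance of Pradines's duality for $\VB$ groupoids \cite{Pra88}. In derived algebraic geometry, shifted cotangent stacks are shifted symplectic for all shifts \cite{PTVV13,Cal19}. Cueca and Zhu \cite[\S 1]{CZ23} proposed that each Lie $n$-groupoid should likewise have a canonical cotangent $\VB$ $n$-groupoid, carrying a canonical shifted symplectic form. Since levelwise duals do not form a simplicial object, this calls for a duality theory of higher vector bundles.

Ronchi and Zhu \cite{RZ24} built this theory over a point. They define the $n$-dual of a simplicial vector space $\cU$ as the mapping space
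\[
\cU^{n*}=\IHom(\cU,B^n\R),
\]
where $B^n\R$ is the simplicial vector space whose normalized complex is $\R$ in degree $n$. Their main result is that $\cU^{n*}$ is an $n$-groupoid, that its pairing with $\cU$ is non-degenerate on homology precisely when $\cU$ is at most an $n$-type, and that $\cU$ is then homotopy equivalent to its double $n$-dual. They also solve the linear equations defining $\cU^{n*}$ for $n\le 2$.

Over a general base, the strongest results we know of are in Ronchi's thesis \cite{Ron25}. There the $n$-dual is defined by a universal property, and its pairing is shown to be non-degenerate on homology for $\VB$ $n$-groupoids, \emph{provided that the dual exists}. For $n=2$, the thesis proves existence and the Kan conditions by constructing an explicit model, and shows that the $2$-cotangent is $2$-shifted symplectic. For $n\ge3$ it leaves both existence and the Kan conditions open. The difficulty is that the fiber of the dual over a simplex $g$ of the base is the solution space of a large linear system depending on $g$, so its dimension could jump.

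We settle both questions for all $n$. Let $\cV$ be a higher vector bundle over a Lie $\infty$-groupoid $\cG$, with normalized complex $(E,\partial)$. We prove that the solution spaces form vector bundles \textbf{if and only if} the single map
\[
\partial:E_{n+1}\longrightarrow E_n
\]
has locally constant rank. They then form a higher vector bundle $\cV^{n*}$ of order at most $n$, which has the required universal property (Theorem \ref{thm:existence}). The rank condition holds for all $n$-types. In particular \textbf{every} $\VB$ $n$-groupoid has a dual $\VB$ $n$-groupoid. Moreover, the canonical map $\cV\to(\cV^{n*})^{n*}$ has a smooth, fiberwise linear homotopy inverse over $\cG$ exactly when $\cV$ is at most an $n$-type (Theorem \ref{thm:reflexive}). The main result of \cite{RZ24} is the case $\cG=pt$ of these two theorems.

The method is to read the linear system as the cocycle condition in a cochain complex attached to $g$. The Kan conditions make this complex exact relative to a vertex or a horn of $g$ (Proposition \ref{prop:acyclic}), and exactness forces ranks to be locally constant. The same argument puts the system in triangular form. Over a point this yields a \textbf{closed formula} for its general solution, for all $n$ (Theorem \ref{thm:formula}). From the formula we read off the terms of the normalized complex and the ranks of $\cV^{n*}$ over any base (Theorem \ref{thm:ranks}).

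Applying the duality to a tangent bundle, we obtain the $n$-cotangent $T^{n*}\cG$ of any Lie $n$-groupoid, together with its $n$-shifted symplectic form (Theorem \ref{thm:symplectic}). Up to symplectic Morita equivalence it depends only on the Morita class of $\cG$ (Theorem \ref{thm:morita}). It is therefore attached to the differentiable stack that $\cG$ presents.

Higher vector bundles can also be studied by splitting them into representations up to homotopy, which requires a cleavage \cite{HT21,Tre23}. We use no such splitting, and the dual, its pairing and the symplectic form involve no choices. Choices enter only if one wants coordinates on $\cV^{n*}$ away from the units of $\cG$ (Remark \ref{rem:coordinates}).

\section{Preliminary: Higher vector bundles and their equivalences}

Vector spaces are real and finite-dimensional. Manifolds are Hausdorff and second countable. Dimensions of manifolds and ranks of vector bundles are finite and bounded, but may differ between components. All our smoothness statements rest on the following elementary fact.

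\begin{lemma}\label{lem:rank}
Let $A\xrightarrow{a}B\xrightarrow{b}C$ be maps of vector bundles over a manifold, exact at $B$ in every fiber. Then $a$ and $b$ have locally constant rank. In particular $\ker b$ is a subbundle.
\end{lemma}
\begin{proof}
Both ranks are lower semicontinuous, and their sum is $\rk B$.
\end{proof}

\subsection{Simplicial vector spaces}

We write a simplex $\alpha\in\Delta[m]_k$ as a non-decreasing \textbf{word} $\alpha_0\dots\alpha_k$ in the letters $0,\dots,m$, and put $\iota_m=01\dots m$. The face $d_i$ deletes the letter in position $i$, and the degeneracy $s_i$ repeats it. A word lies outside the boundary $\partial\Delta[m]$ if and only if it contains all letters. It lies outside the horn $\Lambda[m,j]$ if and only if it contains all letters different from $j$. On any simplicial object $\cX$, the word $\alpha$ induces a map $\alpha^*:\cX_m\to\cX_k$, and $(d_i\alpha)^*=d_i\alpha^*$, $(s_i\alpha)^*=s_i\alpha^*$.

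For a simplicial vector space $\cU$, let $N_k\cU=\bigcap_{i<k}\ker d_i$ and $D_k\cU=\sum_i s_i\cU_{k-1}$. We use the following parts of the Dold--Kan correspondence \cite[\S III.2]{GJ09}. With the differential $\partial=\sum(-1)^id_i$, the normalized complex $N\cU$ is isomorphic to $\cU/D\cU$, and its homology groups are the homotopy groups of $\cU$. The operator
\begin{equation}\label{eq:projector}
(\id-s_{k-1}d_{k-1})\cdots(\id-s_0d_0)
\end{equation}
is the projection of $\cU_k$ onto $N_k\cU$ with kernel $D_k\cU$. Lastly,
\begin{equation}\label{eq:DK}
\cU_k=\bigoplus_{\sigma:[k]\twoheadrightarrow[p]}\sigma^*N_p\cU,
\end{equation}
and $s_i\cU_{k-1}$ is the sum of the terms with $\sigma(i)=\sigma(i+1)$.

\subsection{Higher vector bundles and pairings}

A \textbf{Lie $n$-groupoid}, for $0\le n\le\infty$, is a simplicial manifold $\cG$ whose horn projections $\cG_m\to\hom(\Lambda[m,j],\cG)$ are surjective submersions for $m\ge1$ and diffeomorphisms for $m>n$ \cite{Hen08,Zhu09}. If $\cV\to\cG$ is a simplicial vector bundle and $g\in\cG_m$, we denote by $\cV_g$ the fiber of $\cV_m$ at $g$. For $J\subseteq[m]$, a family $v_i\in\cV_{d_ig}$, $i\in J$, is \textbf{compatible} if $d_iv_l=d_{l-1}v_i$ for all $i<l$ in $J$. Let $\Lambda^m_j(\cV)_g$ be the space of compatible families for $J=[m]\setminus\{j\}$.

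\begin{definition}
A simplicial vector bundle $\cV$ over a Lie $\infty$-groupoid $\cG$ is a \textbf{higher vector bundle} if $\cV\to\cG$ is a Kan fibration. That is, $\cV_g\to\Lambda^m_j(\cV)_g$ is onto for all $m\ge1$, $j\in[m]$ and $g\in\cG_m$. It has \textbf{order at most $n$} if these maps are bijective for $m>n$. A \textbf{$\VB$ $n$-groupoid} is a higher vector bundle of order at most $n$ over a Lie $n$-groupoid. Over a point, it is called a \textbf{$\VS$ $n$-groupoid}.
\end{definition}

\begin{remark}
It is equivalent to require that base and total space be Lie $n$-groupoids; see \cite[\S 3.1]{Tre23}. Here is the implication that we need. The spaces $\Lambda^m_j(\cV)_g$ are both the kernel and the image of a bundle map. By Lemma \ref{lem:rank}, their dimension is locally constant on $\cG_m$, hence on $\hom(\Lambda[m,j],\cG)$. Each horn projection of $\cV$ is thus a fiberwise surjective, or bijective, map of vector bundles covering a horn projection of $\cG$. The basic example of a $\VB$ $n$-groupoid is the tangent bundle $T\cG$ of a Lie $n$-groupoid.
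\end{remark}

For $x\in\cG_0$, let $1_kx\in\cG_k$ be its totally degenerate simplex. The spaces $\cV_{1_kx}$ form a simplicial vector space $\cV|_x$. By \eqref{eq:projector}, the complexes $N(\cV|_x)$ form a complex of vector bundles $N\cV$ over $\cG_0$. We write $H_p(\cV|_x)$ for the homology at $x$, and say that $\cV$ is \textbf{at most an $n$-type} if it vanishes for all $p>n$ and all $x$. If $\cV$ has order at most $n$, then already $N_p\cV=0$ for $p>n$.

\begin{definition}[{\cite{RZ24,Ron25}}]
An \textbf{$n$-shifted pairing} of simplicial vector bundles $\cW$ and $\cV$ over $\cG$ is a smooth fiberwise bilinear map $b:\cW_n\times_{\cG_n}\cV_n\to\R$ which is multiplicative and normalized:
\[
\sum_{i=0}^{n+1}(-1)^ib(d_iw,d_iv)=0,\qquad b(s_iw',s_iv')=0.
\]
Here $w,v$ lie over the same $(n+1)$-simplex and $w',v'$ over the same $(n-1)$-simplex. For $w\in N_p(\cW|_x)$ and $v\in N_{n-p}(\cV|_x)$, put
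\[
\lambda_b(w,v)=b(EZ(w\otimes v))=\sum_{(\mu,\nu)}\sgn(\mu,\nu)\,b(s_{\nu_{n-p}}\cdots s_{\nu_1}w,\ s_{\mu_p}\cdots s_{\mu_1}v),
\]
where the sum is over $(p,n-p)$-shuffles. The pairing is \textbf{homologically non-degenerate} if $\lambda_b$ induces a perfect pairing of $H_p(\cW|_x)$ with $H_{n-p}(\cV|_x)$ for all $p\in\Z$ and $x\in\cG_0$.
\end{definition}

The shuffle map $EZ:N\cU\otimes N\cU'\to N(\cU\otimes\cU')$ is natural and graded symmetric. By the Eilenberg--Zilber theorem, it is a chain homotopy equivalence \cite[Thm.~2.1a]{EM54}.

\subsection{Hypercovers and homotopy equivalences}

A map $f:\cH\to\cG$ of Lie $\infty$-groupoids is a \textbf{hypercover} if all its matching maps
\[
\cH_m\longrightarrow M_m(f):=\hom(\partial\Delta[m],\cH)\times_{\hom(\partial\Delta[m],\cG)}\cG_m,\qquad m\ge0,
\]
are surjective submersions. For Lie $n$-groupoids they are then diffeomorphisms when $m\ge n$. Hypercovers are stable under composition and base change, and a \textbf{Morita equivalence} is a span of hypercovers \cite{Zhu09,BG17}.

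By a \textbf{morphism} of simplicial vector bundles over $\cG$ we mean a smooth, fiberwise linear, simplicial map covering the identity.

\begin{lemma}\label{lem:hypercover}
Let $p:\cP\to\cW$ be a morphism from a simplicial vector bundle to a higher vector bundle, and suppose that its matching maps are surjective. Then each $M_m(p)$ is a vector bundle over $\cG_m$, $\cP$ is a higher vector bundle, and $p$ is a hypercover.
\end{lemma}
\begin{proof}
Inside the bundle $\cW_m\oplus\bigoplus_id_i^*\cP_{m-1}$, the set $M_m(p)$ is the kernel of a bundle map and also the image of $\cP_m$. By Lemma \ref{lem:rank} it is a subbundle, and $\cP_m\to M_m(p)$ is a surjective submersion. The map $\cP\to\cW\to\cG$ is a composite of Kan fibrations.
\end{proof}

A morphism $u:\cV\to\cW$ is a \textbf{quasi-isomorphism} if it induces isomorphisms $H_p(\cV|_x)\cong H_p(\cW|_x)$ for all $p$ and $x$. We write $\sim$ for the equivalence relation on morphisms generated by simplicial homotopies $\cV\otimes\Delta[1]\to\cW$ which are themselves morphisms. A \textbf{homotopy equivalence} is a morphism invertible up to $\sim$.

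The next statement has close relatives for $\VB$ groupoids \cite{HO20} and $\VB$ $2$-groupoids \cite[Preface, Thm.~5]{Ron25}. Its proof combines Brown's factorization \cite{Bro73} with the classical argument that cosimplicial groups are fibrant \cite[\S X.4]{BK72}.

\begin{proposition}\label{prop:whitehead}
A morphism $u:\cV\to\cW$ of higher vector bundles is a quasi-isomorphism if and only if it is a homotopy equivalence.
\end{proposition}
\begin{proof}
A homotopy equivalence restricts to one on each $\cV|_x$, so it is a quasi-isomorphism. Conversely, let $u$ be a quasi-isomorphism.

\underline{Step 1.} We replace $u$ by a hypercover. For $g\in\cG_m$, let $\cW^I_g$ be the space of lifts to $\cW$ of $\Delta[m]\times\Delta[1]\to\Delta[m]\xrightarrow{g}\cG$. By the prism decomposition, it is the kernel of
\[
\bigoplus_{i=0}^m\cW_{s_ig}\longrightarrow\cW_g^{\oplus m},\qquad (w_i)\longmapsto(d_iw_i-d_iw_{i-1})_{1\le i\le m}.
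\]
This map is onto because $d_is_i=\id$, so $\cW^I$ is a simplicial vector bundle. The endpoint maps $e_0,e_1:\cW^I\to\cW$ are split by the constant paths. Hence $\cP=\{(v,\gamma)\mid uv=e_0\gamma\}$ is a simplicial vector bundle too.

As a simplicial set, $\cP$ is the mapping path space of $u$ over $\cG$. Now $u$ is a map of Kan fibrations over $\cG$ and a weak equivalence on each fiber, so it is a weak equivalence of simplicial sets. By the factorization lemma, $p=e_1:\cP\to\cW$ is a trivial Kan fibration. Thus Lemma \ref{lem:hypercover} applies to $p$.

\underline{Step 2.} We construct a morphism $\sigma:\cW\to\cP$ with $p\sigma=\id$, level by level. Suppose that it is defined below level $m$. Since $\cP_m\to M_m(p)$ is a surjection of vector bundles, there is a bundle map $\tilde\sigma:\cW_m\to\cP_m$ with $p\tilde\sigma=\id$ and $d_i\tilde\sigma=\sigma d_i$ for all $i$. The maps
\[
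t_i=s_i\sigma-\tilde\sigma s_i:\cW_{m-1}\to\cP_m,\qquad 0\le i<m,
\]
take values in the vector bundle $L=\ker(\cP_m\to M_m(p))$, and $t_is_j=t_js_{i-1}$ for $j<i$.

Embed $L$ in a trivial bundle $\cG_m\times\R^q$, with a linear retraction $r$, and view the $t_i$ as $\R^q$-valued functions. Define smooth fiberwise linear functions $\tau_i:\cW_m\to\R^q$ by
\[
\tau_{-1}=0,\qquad \tau_i=\tau_{i-1}+(t_i-\tau_{i-1}s_i)d_{i+1}.
\]
We claim that $\tau_is_j=t_j$ for $j\le i$. For $j=i$ this follows from $d_{i+1}s_i=\id$. For $j<i$ we have $d_{i+1}s_j=s_jd_i$, and $(t_i-\tau_{i-1}s_i)s_j=(t_j-\tau_{i-1}s_j)s_{i-1}$ vanishes by induction on $i$. Therefore $\tilde\sigma+r\tau_{m-1}$ is a section at level $m$ which commutes with faces and degeneracies.

\underline{Step 3.} The components of $\sigma$ are a morphism $v:\cW\to\cV$ and a homotopy $uv\sim\id$. Then $v$ is a quasi-isomorphism, so the same argument gives $w$ with $vw\sim\id$. Hence $u\sim uvw\sim w$, and $vu\sim\id$.
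\end{proof}

\section{Cochains over a simplex and their acyclicity}

Throughout this section, $\cV$ is a higher vector bundle over a Lie $\infty$-groupoid $\cG$.

\subsection{The cochain complex of a simplex}

Fix $g\in\cG_m$, with vertices $x_0,\dots,x_m$, and abbreviate $\cV_\alpha=\cV_{\alpha^*g}$. The spaces
\[
\cV[g]_k=\bigoplus_{\alpha\in\Delta[m]_k}\cV_\alpha
\]
form a simplicial vector space, with structure maps $d_i:\cV_\alpha\to\cV_{d_i\alpha}$ and $s_i:\cV_\alpha\to\cV_{s_i\alpha}$. For $g=1_mx$ it is $\R[\Delta[m]]\otimes\cV|_x$.

\begin{definition}
The \textbf{cochain complex of $g$} is the dual $C(g)$ of $\cV[g]/D\cV[g]$. Explicitly,
\begin{gather*}
C^k(g)=\bigoplus_{\alpha\in\Delta[m]_k}O_\alpha,\qquad O_\alpha=\{\xi\in\cV_\alpha^*\mid \xi s_i=0\text{ whenever }\alpha_i=\alpha_{i+1}\},\\
(\delta\phi)^\rho=\sum_{i=0}^{k+1}(-1)^i\phi^{d_i\rho}d_i,\qquad \phi=(\phi^\alpha)\in C^k(g),\quad \rho\in\Delta[m]_{k+1}.
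\end{gather*}
For a simplicial subset $K\subseteq\Delta[m]$, we denote by $C(g,K)$ the subcomplex of those $\phi$ with $\phi^\alpha=0$ for all $\alpha\in K$.
\end{definition}

As $g$ varies, the spaces $\cV[g]_k$ form a vector bundle over $\cG_m$, and \eqref{eq:projector} is a smooth idempotent on it. Hence the $C^k(g)$ are the fibers of a vector bundle $\cC^k_m\to\cG_m$. The $O_\alpha$ form subbundles of it, being the images of the projections to the components. For an order-preserving map $\zeta:[l]\to[m]$, define
\begin{equation}\label{eq:structure}
\zeta^*:C^k(g)\to C^k(\zeta^*g),\qquad(\zeta^*\phi)^\alpha=\phi^{\zeta\circ\alpha}.
\end{equation}
This makes $\cC^k=\cC^k(\cV)$ a simplicial vector bundle over $\cG$, and $\delta:\cC^k\to\cC^{k+1}$ a morphism.

Given a letter $j$, the \textbf{weight} of a word is the number of its letters different from $j$, counted with multiplicity. We split the differential as $\delta=\delta_j+\delta'$, where
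\[
(\delta_j\phi)^\rho=\sum_{i:\,\rho_i=j}(-1)^i\phi^{d_i\rho}d_i.
\]
Thus $\delta_j$ preserves the weight and $\delta'$ raises it by one. In particular $\delta_j^2=0$.

\subsection{Acyclicity relative to a vertex or a horn}

We begin with a classical consequence of the Kan conditions (cf.\ \cite{May67}).

\begin{lemma}\label{lem:partial}
Let $h\in\cG_k$ and $\emptyset\ne J\subsetneq[k]$. For every compatible family $v_i\in\cV_{d_ih}$, $i\in J$, there is a $v\in\cV_h$ with $d_iv=v_i$ for all $i\in J$.
\end{lemma}
\begin{proof}
We use induction on $k$ and, for fixed $k$, downward induction on $|J|$. If $|J|=k$, the family is a horn. Otherwise pick $l\notin J$. To enlarge the family we need $v_l\in\cV_{d_lh}$ such that, for $i\in J$, we have $d_iv_l=d_{l-1}v_i$ if $i<l$ and $d_{i-1}v_l=d_lv_i$ if $i>l$. This prescribes at least one and at most $k-1$ of the $k$ faces of $v_l$, and they are compatible by the simplicial identities. So $v_l$ exists by induction on $k$.
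\end{proof}

\begin{lemma}\label{lem:rows}
Let $j\in[m]$, and let $\gamma$ be a non-empty word not containing $j$. Denote by $\gamma(a)$ the word obtained by inserting $a$ copies of $j$ in $\gamma$. Then the following sequence is exact:
\begin{equation}\label{eq:row}
0\longrightarrow O_{\gamma(0)}\xrightarrow{\ \delta_j\ }O_{\gamma(1)}\xrightarrow{\ \delta_j\ }O_{\gamma(2)}\longrightarrow\cdots.
\end{equation}
\end{lemma}
\begin{proof}
Let $c$ be the number of letters of $\gamma$ smaller than $j$. The spaces $X_q=\cV_{\gamma(q+1)}$, $q\ge-1$, form an augmented simplicial vector space, with faces $d_{c+i}$ and degeneracies $s_{c+i}$ for $0\le i\le q$.

Let $z\in X_q$ be killed by these $q+1$ faces; for $q=-1$ this is no condition. Let $J=\{c,\dots,c+q+1\}$ be the set of positions of $j$ in $\gamma(q+2)$. It is non-empty, and it omits some position because $\gamma$ is non-empty. The family $(0,\dots,0,z)$ indexed by $J$ is compatible. By Lemma \ref{lem:partial}, some element of $X_{q+1}$ has these faces. So the augmented normalized complex of $X$ is exact.

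We must still divide by the degeneracies in the other letters. For a letter $l$ of $\gamma$, the faces and degeneracies at the positions occupied by $l$ define a further simplicial direction. Number the positions within each block of equal letters. The simplicial identities then say that operators belonging to different letters commute. Let $P_l$ be the projector \eqref{eq:projector} in the direction of $l$. The $P_l$ are commuting idempotent endomorphisms of $X$, so
\[
\bar X=X\Big/\sum_l\ker P_l
\]
is a retract of $X$. Its augmented normalized complex is therefore exact. The terms $\bar X_q/D_q\bar X$ of this complex are dual to the spaces $O_{\gamma(q+1)}$, and its differential is dual to $(-1)^c\delta_j$.
\end{proof}

\begin{proposition}\label{prop:acyclic}
Let $g\in\cG_m$ and $j\in[m]$. Let $K$ be the vertex $\{j\}$ or, if $m\ge1$, the horn $\Lambda[m,j]$. Then $C(g,K)$ is exact.

More precisely, for each $\beta\in\Delta[m]_{k-1}\setminus K$, choose a complement $Q_\beta$ of $\ker\delta_j$ in $O_\beta$. Then every cocycle in $C^k(g,K)$ equals $\delta\psi$ for a unique $\psi\in\bigoplus_\beta Q_\beta$.
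\end{proposition}
\begin{proof}
The words $j\dots j$ lie in $K$. Whether any other word lies in $K$ does not depend on how many times $j$ occurs in it. Hence $(C(g,K),\delta_j)$ is a direct sum of sequences \eqref{eq:row}. So $\delta_j$ maps $\bigoplus Q_\beta$ isomorphically onto the $\delta_j$-closed elements of $C^k(g,K)$, preserving weights.

Let $\phi\ne0$ be a cocycle, and let $\phi_w$ be its non-zero part of lowest weight $w$. Then $\delta_j\phi_w=0$, so $\phi_w=\delta_j\psi_w$ for some $\psi_w\in\bigoplus Q_\beta$ of weight $w$. The cocycle $\phi-\delta\psi_w$ only involves weights above $w$. Weights in degree $k$ are at most $k+1$, so after finitely many steps we obtain $\psi$.

For uniqueness, let $\psi\in\bigoplus Q_\beta$ have lowest part $\psi_w\neq 0$. The weight $w$ part of $\delta\psi$ is $\delta_j\psi_w$, which is not zero.
\end{proof}

\begin{corollary}\label{cor:cohomology}
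There are isomorphisms, natural in $\cV$,
\[
H^k(C(g))\cong H_k(\cV|_{x_0})^*,\qquad H^k(C(g,\partial\Delta[m]))\cong H_{k-m}(\cV|_{x_m})^*.
\]
\end{corollary}
\begin{proof}
The quotient $C(g)/C(g,\{0\})=C(x_0)$ is the dual of $N(\cV|_{x_0})$. This gives the first isomorphism, and the second for $m=0$. For $m\ge1$, use induction and the exact sequence
\[
0\to C(g,\partial\Delta[m])\to C(g,\Lambda[m,0])\xrightarrow{d_0}C(d_0g,\partial\Delta[m-1])\to0,
\]
whose middle term has no cohomology.
\end{proof}

\section{\texorpdfstring{$n$}{n}-duals and pairings over a higher Lie groupoid}

\begin{definition}
Let $\cV\to\cG$ be a higher vector bundle and $n\ge0$. Its \textbf{fiberwise $n$-dual} is the family of vector spaces
\[
\cV^{n*}_g=\ker\big(\delta:C^n(g)\to C^{n+1}(g)\big),\qquad g\in\cG_m,\ m\ge0,
\]
with the structure maps \eqref{eq:structure}. The \textbf{$n$-dual pairing} is $\langle\phi,v\rangle=\phi^{\iota_n}(v)$, for $g\in\cG_n$, $\phi\in\cV^{n*}_g$ and $v\in\cV_g$.
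\end{definition}

Over a unit, the conditions $\phi^\alpha\in O_\alpha$ and $\delta\phi=0$ are the normalization and multiplicativity equations of \cite[\S 5.1]{RZ24}. Thus
\[
\cV^{n*}|_x=\IHom(\cV|_x,B^n\R)=(\cV|_x)^{n*}.
\]
A levelwise description of the dual by linear equations over a general base also appears in \cite{Ron25}. Note that, by \eqref{eq:structure}, the pairing recovers every component:
\begin{equation}\label{eq:components}
\phi^\alpha(v)=\langle\alpha^*\phi,v\rangle.
\end{equation}

\begin{theorem}[Existence of $n$-duals]\label{thm:existence}
Let $\cV$ be a higher vector bundle over a Lie $\infty$-groupoid $\cG$, let $E=N\cV$, and let $n\ge0$. Then $\cV^{n*}$ is a simplicial vector subbundle of $\cC^n$ if and only if $\partial:E_{n+1}\to E_n$ has locally constant rank. This condition holds whenever $\cV$ is at most an $n$-type. When it holds:
\begin{enumerate}
\item $\cV^{n*}$ is a higher vector bundle of order at most $n$.
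\item For every simplicial vector bundle $\cW$ over $\cG$, the assignment $u\mapsto\langle u(\cdot),\cdot\rangle$ is a bijection from morphisms $\cW\to\cV^{n*}$ to $n$-shifted pairings of $\cW$ and $\cV$.
\end{enumerate}
In particular, every $\VB$ $n$-groupoid has an $n$-dual, which is a $\VB$ $n$-groupoid.
\end{theorem}
\begin{proof}
Let $g\in\cG_m$, and let $Z^n(g,\{0\})$ be the space of $n$-cocycles of $C(g,\{0\})$. Since this complex is exact, restriction to the vertex $0$ gives an exact sequence
\begin{equation}\label{eq:extension}
0\longrightarrow Z^n(g,\{0\})\longrightarrow\cV^{n*}_g\longrightarrow(E_n/\partial E_{n+1})^*_{x_0}\longrightarrow0.
\end{equation}
The $C(g,\{0\})$ form a fiberwise exact complex of vector bundles over $\cG_m$. By Lemma \ref{lem:rank}, the first term of \eqref{eq:extension} has locally constant dimension. If $\partial:E_{n+1}\to E_n$ has locally constant rank, then $\dim\cV^{n*}_g$ is therefore locally constant. Being the kernel of a bundle map, $\cV^{n*}_m$ is a subbundle of $\cC^n_m$. The converse is the case $m=0$ of \eqref{eq:extension}. If $\cV$ is at most an $n$-type, the rank condition follows from Lemma \ref{lem:rank} applied to $E_{n+2}\to E_{n+1}\to E_n$.

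(1) Let $\Lambda=\Lambda[m,j]$. Every word of $\Lambda$ lies in one of its faces. A family of cochains on these faces is compatible exactly when its members agree on common words. So $\Lambda^m_j(\cV^{n*})_g$ is the space of $n$-cocycles of $C(g)/C(g,\Lambda)$. Lift such a cocycle to $\tilde\phi\in C^n(g)$. Then $\delta\tilde\phi$ is a cocycle of $C(g,\Lambda)$, so $\delta\tilde\phi=\delta\chi$ for some $\chi\in C^n(g,\Lambda)$ by Proposition \ref{prop:acyclic}. The cocycle $\tilde\phi-\chi$ fills the horn.

By the same proposition, two fillers differ by an element of $\delta C^{n-1}(g,\Lambda)$. A word outside $\Lambda$ has at least $m$ letters, while a word of degree $n-1$ has $n$ letters. Thus $C^{n-1}(g,\Lambda)=0$ for $m>n$, and the filler is then unique.

(2) By \eqref{eq:components}, we have
\[
\sum_i(-1)^i\langle d_i\phi,d_iv\rangle=(\delta\phi)^{\iota_{n+1}}(v)=0,\qquad \langle s_i\phi,s_iv\rangle=\phi^{s_i\iota_{n-1}}(s_iv)=0.
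\]
So $\langle\cdot,\cdot\rangle$ is an $n$-shifted pairing, and so is $\langle u(\cdot),\cdot\rangle$. Conversely, let $b$ be a pairing. By \eqref{eq:components}, the only morphism that can induce it is
\[
b^\flat(w)^\alpha(v)=b(\alpha^*w,v).
\]
This formula is smooth, linear in $w$ and compatible with \eqref{eq:structure}. Its components lie in $O_\alpha$ because $b$ is normalized, and $\delta b^\flat(w)=0$ because $b$ is multiplicative.
\end{proof}

\begin{remark}
Property (2), for higher vector bundles $\cW$, is the definition of the $n$-dual in \cite{Ron25}. Hence $\cV^{1*}$ is Pradines's dual when $\cV$ is a $\VB$ groupoid, and $\cV^{2*}$ is Ronchi's dual when $\cV$ is a $\VB$ $2$-groupoid.
\end{remark}

\begin{example}
Let $\cG$ be the manifold $\R$, with coordinate $t$. Let $\cV$ correspond under Dold--Kan to the complex $\R\xrightarrow{t}\R$ in degrees $n+1$ and $n$. Then $\cV^{n*}_0$ has fiber $\R$ at $t=0$ and fiber $0$ elsewhere, so the rank condition can fail. On the other hand $\cV^{(n+1)*}$ is a vector bundle at every level, although the homology of $\cV$ jumps.
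\end{example}

We turn to non-degeneracy, and write $\lambda=\lambda_{\langle,\rangle}$. The following pointwise statement is due to Ronchi and Zhu \cite[\S\S 3--4]{RZ24}. We include a short proof in our notation.

\begin{lemma}\label{lem:point}
For a simplicial vector space $\cU$ and every $p\ge0$, the pairing $\lambda$ induces an isomorphism $H_p(\cU^{n*})\cong H_{n-p}(\cU)^*$.
\end{lemma}
\begin{proof}
Write $1_p$ for the $p$-simplex of the point. The cycles of $N_p(\cU^{n*})$ are the $n$-cocycles of $C(1_p,\partial\Delta[p])$. By Proposition \ref{prop:acyclic},
\[
N_{p+1}(\cU^{n*})=\delta C^{n-1}(1_{p+1},\Lambda[p+1,p+1]).
\]
The face $d_{p+1}$ maps this space onto $\delta C^{n-1}(1_p,\partial\Delta[p])$. Therefore
\[
H_p(\cU^{n*})=H^n(C(1_p,\partial\Delta[p]))=H_n(\cS\otimes\cU)^*,\qquad\cS=\R[\Delta[p]]/\R[\partial\Delta[p]].
\]
The complex $N\cS$ is spanned by $\iota_p$. By the Eilenberg--Zilber theorem, $v\mapsto EZ(\iota_p\otimes v)$ induces an isomorphism $H_{n-p}(\cU)\cong H_n(\cS\otimes\cU)$. Finally, $\lambda(\phi,v)=\phi(EZ(\iota_p\otimes v))$ by \eqref{eq:components}.
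\end{proof}

Suppose that $\cV$ satisfies the rank condition. Since $\cV^{n*}$ has order at most $n$, it has an $n$-dual in turn. By the universal property there is a unique morphism
\[
\kappa:\cV\longrightarrow(\cV^{n*})^{n*}\quad\text{with}\quad\langle\kappa v,\phi\rangle=\langle\phi,v\rangle.
\]

\begin{theorem}[Reflexivity over any base]\label{thm:reflexive}
For a higher vector bundle $\cV$ and $n\ge0$, the following are equivalent:
\begin{enumerate}
\item $\cV$ is at most an $n$-type.
\item $\cV^{n*}$ is a simplicial vector bundle, and the $n$-dual pairing is homologically non-degenerate.
\item $\cV^{n*}$ is a simplicial vector bundle, and $\kappa$ is a homotopy equivalence.
\end{enumerate}
In this case, an $n$-shifted pairing $b$ of a higher vector bundle $\cW$ with $\cV$ is homologically non-degenerate if and only if $b^\flat:\cW\to\cV^{n*}$ is a homotopy equivalence.
\end{theorem}
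\begin{proof}
By Theorem \ref{thm:existence}, the rank condition holds in all three cases. By Lemma \ref{lem:point}, $\lambda$ pairs $H_p(\cV^{n*}|_x)$ perfectly with $H_{n-p}(\cV|_x)$ for $p\ge0$. For $p<0$ the first space is zero, so the pairing is perfect exactly when the second is zero. Hence (1) and (2) are equivalent. Also (3) implies (1), because $(\cV^{n*})^{n*}$ has order at most $n$.

Assume (2). By naturality of $EZ$ we have $\lambda_b(w,v)=\lambda(b^\flat w,v)$. So $b$ is homologically non-degenerate if and only if $b^\flat$ is a quasi-isomorphism. With Proposition \ref{prop:whitehead}, this proves the last assertion.

Now apply that assertion with $\cV^{n*}$, which is at most an $n$-type, in place of $\cV$, and with $b(v,\phi)=\langle\phi,v\rangle$. This pairing is homologically non-degenerate by (2) and the graded symmetry of $EZ$. Since $b^\flat=\kappa$, we obtain (3).
\end{proof}

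\section{Computing \texorpdfstring{$n$}{n}-duals for all \texorpdfstring{$n$}{n}}

\subsection{The general solution over a point}

Let $\cU$ be a simplicial vector space and $n\ge1$. Level zero of its $n$-dual is
\[
\cU^{n*}_0=\Ann(D_n\cU+\partial\cU_{n+1})\subseteq\cU_n^*.
\]
The other levels can be written with the degeneracy annihilators of \cite[\S 5.1]{RZ24}, taken one degree lower. For $R\subseteq\{0,\dots,n-2\}$ and $\beta\in\Delta[m]_{n-1}$, put
\begin{gather*}
A_R=\Ann\Big(\sum_{i\in R}s_i\cU_{n-2}\Big)\subseteq\cU_{n-1}^*,\\
R(\beta)=\{0\le i\le n-2\mid\beta_i=0\text{ or }\beta_i=\beta_{i+1}\}.
\end{gather*}

\begin{theorem}[$n$-dual of a simplicial vector space]\label{thm:formula}
For all $n\ge1$ and $m\ge0$ there is an isomorphism, natural in $\cU$,
\[
\cU^{n*}_0\oplus\bigoplus_{\substack{\beta\in\Delta[m]_{n-1}\\ \beta\ne0\dots0}}A_{R(\beta)}\xrightarrow{\ \cong\ }\cU^{n*}_m,\qquad(\epsilon,(\psi^\beta))\longmapsto\phi.
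\]
With the convention $\psi^{0\dots0}=0$, it is given by
\begin{equation}\label{eq:solution}
\phi^\alpha=\epsilon+\sum_{i=0}^n(-1)^i\,\psi^{d_i\alpha}\,d_i,\qquad\alpha\in\Delta[m]_n.
\end{equation}
\end{theorem}
\begin{proof}
Over a point, the sequence \eqref{eq:extension} is split by the total degeneracy, which sends $\epsilon$ to the cochain with all components equal to $\epsilon$. By Proposition \ref{prop:acyclic}, it suffices to show that $A_{R(\beta)}$ is a complement of $\ker\delta_0$ in $O_\beta$.

Every word not of the form $0\dots0$ can be written as $0^a\gamma$, with $a\ge0$ and $\gamma$ a non-empty word without zeros. For $\xi\in O_{0^a\gamma}$, define $h\xi=0$ if $a=0$, and otherwise
\[
h\xi=(-1)^{a-1}\xi s_{a-1}\in O_{0^{a-1}\gamma}.
\]
We check that $h\xi$ lies in this space. For $i\le a-2$ we have $\xi s_{a-1}s_i=\xi s_is_{a-2}=0$. For $i\ge a-1$ we have $\xi s_{a-1}s_i=\xi s_{i+1}s_{a-1}$, which vanishes if $0^{a-1}\gamma$ has equal letters in positions $i$ and $i+1$. The case $i=a-2$ also shows that $h^2=0$.

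Using $d_as_a=\id$, and $d_is_a=s_{a-1}d_i$ for $i<a$, we find
\begin{equation}\label{eq:contraction}
h\delta_0\xi=(-1)^a\sum_{i=0}^a(-1)^i\xi d_is_a=\xi-\delta_0h\xi.
\end{equation}
Together with $h^2=0$ and $\delta_0^2=0$, this gives $O_\beta=\ker\delta_0\oplus\ker h$. By the definition of $R(\beta)$, the kernel of $h$ on $O_\beta$ is $A_{R(\beta)}$.
\end{proof}

\begin{remark}
The inverse of \eqref{eq:solution} is explicit as well. First, $\epsilon=\phi^{0\dots0}$. Next, $h\psi=0$, so \eqref{eq:contraction} gives $h(\phi-\epsilon)=\psi+h\delta'\psi$, where $\delta'=\delta-\delta_0$. The operator $h\delta'$ raises the weight, which here ranges from $1$ to $n$. Hence
\[
\psi=\sum_{r=0}^{n-1}(-h\delta')^r\,h(\phi-\epsilon).
\]
With \eqref{eq:structure}, this expresses all faces and degeneracies in the free variables. The operator $h$ is an extra-degeneracy contraction of the usual kind. Building a simplex from the vertex $0$ is also the idea behind the Dold--Kan formulas of \cite[\S 3]{HT21}.
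\end{remark}

\begin{example}[$3$-dual]
Let $n=3$, and let $b<c<d$ denote non-zero letters. The set $R(\beta)$ is $\{0,1\}$ for $\beta=00b$, $0bb$ or $bbb$. It is $\{0\}$ for $0bc$ or $bbc$, it is $\{1\}$ for $bcc$, and it is empty for $bcd$. Hence
\[
\cU^{3*}_m\cong\cU^{3*}_0\oplus A_{\{0,1\}}^{\oplus3m}\oplus\big(A_{\{0\}}^{\oplus2}\oplus A_{\{1\}}\big)^{\oplus\binom m2}\oplus(\cU_2^*)^{\oplus\binom m3}.
\]
\end{example}

\begin{remark}\label{rem:coordinates}
Over a general simplex $g$, the operator $h$ is not defined, because $s_{a-1}$ lands in a different fiber. The spaces $\ker\delta_0\subseteq O_\beta$, for $\beta\neq 0\dots0$, still form subbundles by Lemmas \ref{lem:rank} and \ref{lem:rows}. Under the rank condition, a choice of smooth complements $Q_\beta$ and of a splitting of \eqref{eq:extension} gives $\cV^{n*}_m\cong x_0^*\cV^{n*}_0\oplus\bigoplus_\beta Q_\beta$.
\end{remark}

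\subsection{Normalized complex and ranks}

\begin{theorem}\label{thm:ranks}
Let $\cV$ be a $\VB$ $n$-groupoid and $E=N\cV$. Then $N_0(\cV^{n*})\cong E_n^*$, and for $1\le l\le n$ there is a natural isomorphism of vector bundles
\begin{equation}\label{eq:normalized}
N_l(\cV^{n*})\cong\bigoplus_{p=n-l}^{n-1}(E_p^*)^{\oplus\binom nl\binom{l-1}{n-1-p}}.
\end{equation}
If each $\cV_k$ has constant rank, and $r_p=\rk E_p$, then
\begin{equation}\label{eq:ranks}
\rk\cV^{n*}_m=r_n+\sum_{l=1}^n\binom ml\binom nl\sum_{p=n-l}^{n-1}\binom{l-1}{n-1-p}r_p.
\end{equation}
\end{theorem}
\begin{proof}
The statement in degree zero follows from $E_{n+1}=0$. Let $l\ge1$ and $\cU=\cV|_x$. The space $N_l(\cU^{n*})$ is isomorphic to $\bigcap_{i\ge1}\ker d_i$, since both are complements of $D_l(\cU^{n*})$. The latter intersection is the space of $n$-cocycles of $C(1_lx,\Lambda[l,0])$. By Proposition \ref{prop:acyclic} and the proof of Theorem \ref{thm:formula}, it is isomorphic to the sum of the $A_{R(\beta)}$ over the words $\beta\in\Delta[l]_{n-1}$ containing each of $1,\dots,l$.

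There are $\binom nl$ such words. Each has $l-1$ steps between distinct non-zero letters, so $|R(\beta)|=n-l$. By \eqref{eq:DK}, $A_{R(\beta)}$ has one summand $E_p^*$ for each surjection $[n-1]\to[p]$ which increases at every $i\in R(\beta)$. The number of these surjections is $\binom{l-1}{p-n+l}=\binom{l-1}{n-1-p}$. All maps used are built from faces and degeneracies, so they are smooth in $x$. This proves \eqref{eq:normalized}.

By \eqref{eq:DK} again, \eqref{eq:ranks} holds over the units. For general $g\in\cG_m$, the dimensions of the spaces $\cV[g]_k$ do not depend on $g$. By \eqref{eq:DK}, neither do those of $C^k(g)$ and $C^k(g,\{0\})$. Exactness gives
\[
\dim Z^n(g,\{0\})=\sum_{k<n}(-1)^{n-1-k}\dim C^k(g,\{0\}).
\]
So $\dim\cV^{n*}_g$ does not depend on $g$, by \eqref{eq:extension}.
\end{proof}

For $n=2$, the terms in degrees $0,1,2$ are $E_2^*$, $(E_1^*)^{\oplus2}$ and $E_0^*\oplus E_1^*$, in agreement with \cite[\S 5.3]{RZ24}. For $n=3$, the levels $0,1,2,3$ of the dual have ranks
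\[
r_3,\qquad r_3+3r_2,\qquad r_3+9r_2+3r_1,\qquad r_3+19r_2+11r_1+r_0.
\]
The formula also shows when, over a point, the homotopy in Theorem \ref{thm:reflexive} can be dispensed with.

\begin{corollary}
Let $n\ge2$. A $\VS$ $n$-groupoid $\cU$ is isomorphic to $(\cU^{n*})^{n*}$ if and only if $N_p\cU=0$ for $0<p<n$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:ranks}, the total dimension of $N(\cU^{n*})$ is $\sum_pc_pr_p$, with $c_0=c_n=1$ and $c_p\ge\binom np>1$ for $0<p<n$. So dualizing never lowers the total dimension, and raises it if an intermediate term is non-zero.

If the intermediate terms vanish for $\cU$, then by \eqref{eq:normalized} they vanish for its dual and double dual. All differentials are then zero, and the quasi-isomorphism $\kappa$ is an isomorphism.
\end{proof}

\section{The \texorpdfstring{$n$}{n}-cotangent of a Lie \texorpdfstring{$n$}{n}-groupoid}

We recall the notions of \cite{Get14,CZ23} in the special case that we need. On a simplicial manifold, write $\partial^*=\sum(-1)^id_i^*$ for the simplicial differential on forms, and call a form normalized if every $s_i^*$ kills it. A normalized $2$-form $\omega$ on level $n$ of a Lie $n$-groupoid $\cX$, with $d\omega=0$ and $\partial^*\omega=0$, is \textbf{$n$-shifted symplectic} if it is homologically non-degenerate as a pairing of $T\cX$ with itself. A span of hypercovers $\cX\xleftarrow{q}\cZ\xrightarrow{q'}\cX'$ of Lie $n$-groupoids, together with a closed normalized $2$-form $\varpi$ on $\cZ_{n-1}$ such that $q^*\omega-q'^*\omega'=\partial^*\varpi$, is a \textbf{symplectic Morita equivalence}.

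\subsection{The canonical symplectic form}

\begin{definition}
The \textbf{$n$-cotangent} of a Lie $n$-groupoid $\cG$ is the $\VB$ $n$-groupoid $T^{n*}\cG=(T\cG)^{n*}$.
\end{definition}

It exists by Theorem \ref{thm:existence}. Note that a Lie $k$-groupoid has an $n$-cotangent for every $n\ge k$.

Let $\cC^k=\cC^k(T\cG)$, and let $\pi$ denote the bundle projections. On the manifold $\cC^k_k$ there is a tautological $1$-form
\[
\theta_k(w)=\phi^{\iota_k}(T\pi\,w),\qquad w\in T_\phi\cC^k_k.
\]
By \eqref{eq:structure}, the value of $d_i^*\theta_k$ on $w\in T_\phi\cC^k_{k+1}$ is $\phi^{d_i\iota_{k+1}}(d_iT\pi\,w)$. Likewise, the value of $s_i^*\theta_k$ on $w\in T_\phi\cC^k_{k-1}$ is $\phi^{s_i\iota_{k-1}}(s_iT\pi\,w)$. Therefore
\begin{equation}\label{eq:tautological}
s_i^*\theta_k=0,\qquad\partial^*\theta_k=\delta^*\theta_{k+1},
\end{equation}
where $\delta^*$ is the pullback along $\delta:\cC^k_{k+1}\to\cC^{k+1}_{k+1}$. Let $\theta$ be the restriction of $\theta_n$ to $(T^{n*}\cG)_n$.

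The next theorem is known for $n=1$ \cite{CDW87} and $n=2$ \cite{Ron25}. Comparing the tangent sequence of $\pi$ with its dual is the standard way to prove non-degeneracy in the algebraic setting \cite{PTVV13,Cal19}.

\begin{theorem}\label{thm:symplectic}
For every $n\ge0$ and every Lie $n$-groupoid $\cG$, the form $\omega=-d\theta$ is $n$-shifted symplectic on $T^{n*}\cG$.
\end{theorem}
\begin{proof}
Put $\cX=T^{n*}\cG$. The map $\delta$ sends $\cX$ to the zero section, on which $\theta_{n+1}$ vanishes. By \eqref{eq:tautological}, $\theta$ is normalized and $\partial^*\theta=0$. The same then holds for the closed form $\omega$.

Let $a$ be a local section of $\cX_n\to\cG_n$, and $\tilde a$ its vertical lift. Then $\theta(\tilde a)=0$. Since $\theta$ is linear along the fibers, $L_{\tilde a}\theta=\pi^*(a^{\iota_n})$. By Cartan's formula,
\begin{equation}\label{eq:vertical}
\omega(\tilde a,w)=-\langle a,T\pi\,w\rangle.
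\end{equation}

Fix any $\xi\in\cX_0$, lying over $x\in\cG_0$. Put $\cT=(T\cX)|_\xi$ and $\cU=(T\cG)|_x$. The structure maps of $\cX$ are linear, so the vertical vectors in $\cT$ form a copy of $\cX|_x=\cU^{n*}$. This gives the exact top row of the diagram
\[
\begin{array}{ccccccccc}
0&\to&N(\cU^{n*})&\to&N\cT&\to&N\cU&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&(N\cU)^*[-n]&\to&(N\cT)^*[-n]&\to&N(\cU^{n*})^*[-n]&\to&0.
\end{array}
\]
The bottom row is its dual, where $F^*[-n]$ denotes the dual complex of $F$ with $F_{n-p}^*$ in degree $p$. The middle arrow is the chain map $w\mapsto\lambda_\omega(w,\cdot)$.

By \eqref{eq:vertical}, the middle arrow restricts to the left arrow $a\mapsto-\lambda(a,\cdot)$. By \eqref{eq:vertical} and the graded symmetry of $EZ$, the induced right arrow is $v\mapsto\pm\lambda(\cdot,v)$, with a sign depending only on the degree. Since $T\cG$ is at most an $n$-type, both are quasi-isomorphisms by Theorem \ref{thm:reflexive}. By the five lemma, so is the middle arrow.
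\end{proof}

\begin{remark}
By Theorem \ref{thm:reflexive}, a normalized $2$-form $\Omega$ on $\cG_n$ with $\partial^*\Omega=0$ is homologically non-degenerate if and only if $\Omega^\flat:T\cG\to T^{n*}\cG$ is a homotopy equivalence. This extends to all $n$ the characterization of $2$-shifted symplectic structures in \cite{Ron25}.
\end{remark}

\subsection{Morita invariance}

A hypercover $f:\cH\to\cG$ of Lie $n$-groupoids induces a quasi-isomorphism $Tf:T\cH\to f^*T\cG$ \cite[\S 2]{CZ23}. Indeed, differentiating the matching maps at the units shows that each $(T\cH)|_y\to(T\cG)|_{f(y)}$ is a trivial Kan fibration. For $n=0$ a hypercover is a diffeomorphism, so we take $n\ge1$.

\begin{theorem}\label{thm:morita}
Every Morita equivalence $\cG\xleftarrow{f}\cH\xrightarrow{f'}\cG'$ of Lie $n$-groupoids lifts canonically to a symplectic Morita equivalence
\[
(T^{n*}\cG,\omega)\xleftarrow{\ q\ }\cZ\xrightarrow{\ q'\ }(T^{n*}\cG',\omega').
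\]
Moreover, $q^*\theta-q'^*\theta'=\partial^*\eta$ for a normalized $1$-form $\eta$ on $\cZ_{n-1}$.
\end{theorem}
\begin{proof}
Put $\cA=f^*T^{n*}\cG=(f^*T\cG)^{n*}$, and define $\cA'$ likewise. Let $u:\cC^k(f^*T\cG)\to\cC^k(T\cH)$ and $u':\cC^k(f'^*T\cG')\to\cC^k(T\cH)$ be the transposes of $Tf$ and $Tf'$. Define
\[
\cZ=\{(a,a',\psi)\in\cA\oplus\cA'\oplus\cC^{n-1}(T\cH)\mid ua-u'a'=\delta\psi\}.
\]

\underline{Step 1.} We prove an extension property. Fix $h\in\cH_m$, and let $K$ be $\emptyset$ or $\partial\Delta[m]$. Consider the mapping cone of $u'$, with differential
\[
D(a',\psi)=(-\delta a',\,u'a'+\delta\psi).
\]
By Corollary \ref{cor:cohomology}, $u'$ is a quasi-isomorphism on the complexes $C(h,K)$. So the part of the cone vanishing on $K$ is exact.

Let $b\in(T^{n*}\cH)_h$, and suppose that $D(a',\psi)=(0,b)$ has been solved over the words of $K$. Extend $(a',\psi)$ by zero to all words. The difference $D(a',\psi)-(0,b)$ is $D$-closed and vanishes on $K$. It is therefore $D$ of an element vanishing on $K$. Subtracting this element, we get a solution over $\Delta[m]$ which extends the given one.

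\underline{Step 2.} For $K=\emptyset$, Step 1 says that $(a',\psi)\mapsto u'a'+\delta\psi$ maps $\cA'\oplus\cC^{n-1}(T\cH)$ onto $T^{n*}\cH$. So $\cZ$ is the kernel of a surjective morphism, hence a simplicial vector bundle.

For $K=\partial\Delta[m]$ and $b=ua$, Step 1 says that the matching maps of $\cZ\to\cA$ are onto. By Lemma \ref{lem:hypercover}, $\cZ$ is a higher vector bundle and $\cZ\to\cA$ is a hypercover. For $m>n$, the horn projections of $\cA$, $\cA'$ and $\cC^{n-1}(T\cH)$ are injective; for the last one this is because every word with $n$ letters lies in $\Lambda[m,j]$. So $\cZ$ is a $\VB$ $n$-groupoid.

The map $\cA\to T^{n*}\cG$ is a base change of $f$. Hence the composite $q:\cZ\to T^{n*}\cG$ is a hypercover. By symmetry, so is $q':\cZ\to T^{n*}\cG'$.

\underline{Step 3.} Let $\eta$ be the pullback of $\theta_{n-1}$ along the projection $\cZ\to\cC^{n-1}(T\cH)$. For $w$ tangent to $\cZ_n$ at $(a,a',\psi)$, we have
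\[
(q^*\theta-q'^*\theta')(w)=(ua-u'a')^{\iota_n}(T\pi\,w)=(\delta\psi)^{\iota_n}(T\pi\,w)=(\partial^*\eta)(w),
\]
by \eqref{eq:tautological}. The same equation shows that $\eta$ is normalized. Hence $\varpi=-d\eta$ is closed and normalized, and $q^*\omega-q'^*\omega'=\partial^*\varpi$.
\end{proof}

\end{document}
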